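\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\IN}{\mathbb{N}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\IE}{\mathbb{E}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\CZ}{\mathcal{Z}}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\begin{document}

\title[Limit-periodic operators and the phase]{Limit-periodic Schr\"odinger operators whose spectral type depends on the phase}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A limit-periodic potential on the integers generates a family of Schr\"odinger operators, indexed by a Cantor group of phases. The spectrum and the absolutely continuous spectrum are the same for all phases, and it has been asked whether this is also true for the spectral type. We show that it is not, no matter which of the three pure types holds almost surely.

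\smallskip\noindent
On every odometer, each of the following behaviours occurs for a dense set of potentials. Almost every phase has purely absolutely continuous spectrum, and some phases have an embedded eigenvalue. Almost every phase has purely absolutely continuous spectrum, and some phases have embedded singular continuous spectrum and no eigenvalues. Almost every phase has purely singular continuous spectrum, and some phases have pure point spectrum. Almost every phase has pure point spectrum, and a generic phase has purely singular continuous spectrum. In the first three cases the exceptional phases necessarily form a meagre set.
\end{abstract}

\maketitle

\section{Introduction}

\noindent
Jitomirskaya and Simon discovered that the spectral type of an almost periodic Schr\"odinger operator may change when the potential is replaced by a limit of its translates, \cite{JS}. For a bounded real sequence $V$, the operator in question acts on $\ell^2(\IZ)$ by
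\[
(H_V\psi)(k)=\psi(k+1)+\psi(k-1)+V(k)\psi(k).
\]
In the almost Mathieu family with supercritical coupling and Diophantine frequency, the spectrum is pure point for almost every phase \cite{Ji} and purely singular continuous for a generic phase \cite{JS}. This paper is concerned with the corresponding question for \emph{limit-periodic} potentials, that is, uniform limits of periodic ones. Their phases form a Cantor group.

\begin{Definition}
Let $\CP=\{m_1<m_2<\dots\}$ be a set of natural numbers, each of which divides the next.
\begin{itemize}
\item[(i)] The \emph{odometer} is the compact group $\Omega=\varprojlim\IZ/m_j\IZ$, equipped with its Haar probability measure. It contains $\IZ$ as a dense subgroup, and its elements are called \emph{phases}.
\item[(ii)] $\CL$ is the space of real continuous functions on $\Omega$, regarded as sequences on $\IZ$, with the supremum norm. For $V\in\CL$ and $\omega\in\Omega$ we put $V_\omega(k)=V(\omega+k)$.
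\end{itemize}
\end{Definition}

\noindent
Every limit-periodic sequence belongs to such a space $\CL$. We fix an arbitrary $\CP$, and from now on all periods are taken from $\CP$. In particular, limits $q\to\infty$ are taken along $\CP$. The periodic sequences form an increasing union of finite dimensional subspaces, which is dense in $\CL$.

\smallskip\noindent
The spectrum of $H_{V_\omega}$ does not depend on $\omega$, and by ergodicity the spectral type is the same for almost every $\omega$. For the absolutely continuous part there are no exceptional phases. This is a result of Last and Simon \cite{LS} and of Kotani \cite{Ko}.

\begin{Theorem}\label{LastSimon}
For $V\in\CL$, the absolutely continuous spectrum of $H_{V_\omega}$ is the same for all $\omega\in\Omega$.
\end{Theorem}

\noindent
Our means of excluding eigenvalues will be Gordon's criterion, \cite{Go, CFKS}.

\begin{Theorem}\label{Gordon}
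Let $V$ be a bounded real sequence. Suppose that $p_n\to\infty$ and that, for all large $n$,
\[
|V(k\pm p_n)-V(k)|\le n^{-p_n}\qquad(1\le k\le p_n).
\]
Then $H_V$ has no eigenvalues.
\end{Theorem}

\noindent
All three pure types are known to occur for limit-periodic operators. Absolutely continuous spectrum was found by Avron and Simon \cite{AS}, among others, and point spectrum by P\"oschel \cite{Po} and by Molchanov and Chulaevskii \cite{MC}. Damanik and Gan \cite{DG1}, building on work of Avila \cite{Av}, showed that purely singular continuous spectrum is generic in $\CL$ and that purely absolutely continuous spectrum is dense. Both of their conclusions hold at every phase, and so does the localization in P\"oschel's examples \cite{DG2}. Damanik and Gorodetski \cite{DGo} proved that pure point spectrum is dense too. It has therefore been asked whether the spectral type of a limit-periodic family can depend on the phase at all; see the open problems in the survey of Damanik and Fillman \cite{DF}.

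\smallskip\noindent
We show that it can. Suppose that the almost sure type is pure. By Theorem \ref{LastSimon}, a type which appears only at exceptional phases has to be singular, so there are four cases to consider. We prove that each of them occurs for a dense set of $V\in\CL$.

\begin{center}
\begin{tabular}{lll}
\emph{almost every phase} & \emph{the phases in $\IZ$} & \emph{Theorem}\\[2pt]
purely a.c. & an embedded eigenvalue & \ref{AC} (i)\\
purely a.c. & a.c.\ and s.c., no eigenvalues & \ref{AC} (ii)\\
purely s.c. & pure point & \ref{SC}\\
pure point & purely s.c. & \ref{PP}
\end{tabular}
\end{center}

\noindent
The last line is the behaviour of the almost Mathieu family, and there the exceptional phases are residual. In the other three lines they are dense, and we will see that they have to be meagre. We do not know of earlier limit-periodic examples for any of the four.

\smallskip\noindent
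The potentials are sums of periodic terms with very rapidly growing periods. It is customary to choose the amplitude of each term after all the earlier periods, and the resulting estimates are then uniform in the phase. We choose each amplitude one step sooner, namely \emph{before} the period of the preceding term. To see the effect, consider a bound state of a local defect in a periodic potential. When the defect is repeated with a long period, the bound state spreads out into a thin band. If the next amplitude has been fixed already, the band can be made much thinner than that amplitude, and the next term pulls the state at the origin out of the band again. The other states carry almost all of the density of states, and they are hardly affected.

\smallskip\noindent
Sums of periodically repeated defects have been studied as hierarchical potentials, \cite{KLS}. The averaging over a fast angle in Section 3 is familiar from Pearson's work on sparse potentials \cite{Pe}. Section 5 is closest to \cite{DGo}, where limit-periodic operators with point spectrum are obtained from periodically repeated random variables and the method of Kunz and Souillard.

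\section{Periodic potentials with a defect}

\noindent
Let $\mu_V^k$ be the spectral measure of $H_V$ for the basis vector $\delta_k$, and let $\mu_V=\frac12(\mu_V^0+\mu_V^1)$. The pair $\delta_0,\delta_1$ is cyclic, so the probability measure $\mu_V$ determines the spectral type. All eigenvalues of $H_V$ are simple, and no eigenvector vanishes at both $0$ and $1$. For $r\in\IN$ we put
\[
a_r(V)=\max\{\mu_V(F):F\subset\IR,\ \#F\le r\}.
\]
Then $H_V$ has pure point spectrum exactly when $\sup_ra_r(V)=1$, and it has no eigenvalues exactly when $a_1(V)=0$.

\smallskip\noindent
If uniformly bounded potentials $V_j$ converge pointwise to $V$, then $H_{V_j}\to H_V$ strongly and $\mu_{V_j}\to\mu_V$ weakly. Moreover
\begin{equation}\label{usc}
a_r(V)\ge\limsup_j a_r(V_j).
\end{equation}
Indeed, along a subsequence which realizes the upper limit, the maximizing sets converge to a set $F$ of at most $r$ points. Every closed neighbourhood of $F$ then has $\mu_V$-measure at least that upper limit.

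\smallskip\noindent
By \eqref{usc}, the phases without eigenvalues form a $G_\delta$ set, compare \cite{Si2}. This set is invariant under $\IZ$, so it is either empty or residual.

\begin{Definition}
A \emph{defect pair} $(W,A)$ consists of a periodic potential $W$ and a finitely supported potential $A$. For $r\in\IN\cup\{\infty\}$ we put
\[
b_r(W,A)=\sup\{\mu_{W+A}(F):F\subset\IR\setminus\sigma(H_W)\text{ finite},\ \#F\le r\}.
\]
For $q\in\CP$ we put $A^{[q]}(k)=\sum_{j\in\IZ}A(k+jq)$. When the pair is understood, we write $W^q=W+A^{[q]}$.
\end{Definition}

\noindent
By Weyl's theorem, the spectrum of $H_{W+A}$ outside $\sigma(H_W)$ consists of isolated eigenvalues, which we call the \emph{bound states} of the pair. Hence
\[
b_\infty(W,A)=\mu_{W+A}(\IR\setminus\sigma(H_W)),
\]
and $b_r(W,A)\le a_r(W+A)$ for finite $r$. Note also that $W^q\to W+A$ pointwise, and that $\|A^{[q]}\|=\|A\|$ when $q$ exceeds the diameter of the support of $A$.

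\begin{Lemma}\label{basic}
Let $(W,A)$ be a defect pair.
\begin{itemize}
\item[(i)] If $A\ge0$ and $A\ne0$, then $b_1(W,A)>0$.
\item[(ii)] If $b_r(W,A)>c$, then there is an $\eta>0$ such that $b_r(W',A')>c$ for every defect pair with $\|W'-W\|\le\eta$ and $\|A'-A\|\le\eta$.
\item[(iii)] Any neighbourhood of $\sigma(H_{W+A})$ contains $\sigma(H_{W^q})$ for all large $q$.
\end{itemize}
\end{Lemma}

\begin{proof}
For (i), let $E_+=\max\sigma(H_W)$ and let $u$ be a positive periodic solution of $H_Wu=E_+u$. With $\chi(k)=\max\{0,1-|k|/n\}$ we have
\[
\langle(H_W-E_+)\chi u,\chi u\rangle=-\sum_ku(k)u(k+1)\big(\chi(k+1)-\chi(k)\big)^2=O(1/n).
\]
On the other hand $\langle A\chi u,\chi u\rangle$ has a positive limit as $n\to\infty$. So $H_{W+A}$ has spectrum above $E_+$.

\smallskip\noindent
Item (ii) holds because the spectrum, the isolated simple eigenvalues and their spectral projections all vary continuously under perturbations which are small in norm.

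\smallskip\noindent
For (iii), put $\ell=\lfloor q/2\rfloor$ and $H=H_{W^q}$. When $q$ is large, $W^q$ agrees on each interval of $\ell$ integers with some translate of $W+A$. Let $\chi_j$ be $\ell^{-1/2}$ times the indicator of $[j+1,j+\ell]$. For $\varphi\in\ell^2(\IZ)$,
\[
\sum_j\|\chi_j\varphi\|^2=\|\varphi\|^2,\qquad\sum_j\|[H,\chi_j]\varphi\|^2\le\frac8\ell\|\varphi\|^2.
\]
If $d$ is the distance from a real number $E$ to $\sigma(H_{W+A})$, then $d\|\chi_j\varphi\|\le\|(H-E)\chi_j\varphi\|$ for every $j$. Taking the $\ell^2$-norm in $j$ we get
\[
d\|\varphi\|\le\|(H-E)\varphi\|+\sqrt{8/\ell}\,\|\varphi\|.
\]
Hence $d\le\sqrt{8/\ell}$ for $E\in\sigma(H)$.
\end{proof}

\noindent
The periodic operator $H_{W^q}$ has no eigenvalues. The next theorem says that an arbitrarily small new defect restores the bound states, provided that it is chosen before $q$.

\begin{Theorem}\label{persist}
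Let $(W,A)$ be a defect pair and let $S\subset\IZ$ be a finite set containing $0$ and $1$.
\begin{itemize}
\item[(i)] For every $r\in\IN$,
\[
\liminf_{\lambda\downarrow0}\ \liminf_{q\to\infty}\ b_r(W^q,\lambda1_S)\ge b_r(W,A).
\]
\item[(ii)] If $S^q$ are finite sets such that $1_{S^q}\to1_S$ pointwise, then
\[
\liminf_{\lambda\downarrow0}\ \liminf_{q\to\infty}\ b_\infty(W^q,\lambda1_{S^q})\ge b_\infty(W,A).
\]
\end{itemize}
\end{Theorem}

\begin{proof}
We treat both items together, with $S^q=S$ in (i) and $r=\infty$ in (ii). Let $0\le c<b_r(W,A)$. Choose bound states $e_1,\dots,e_n$, where $n\le r$, of total $\mu_{W+A}$-mass greater than $c$, and let $\psi_1,\dots,\psi_n$ be corresponding unit eigenvectors. For small $\lambda>0$ and $U=W+A+\lambda1_S$, the operator $H_U$ has distinct isolated eigenvalues
\[
e_i(\lambda)=e_i+\lambda\sum_{k\in S}|\psi_i(k)|^2+O(\lambda^2)
\]
of total $\mu_U$-mass greater than $c$. The coefficient of $\lambda$ is positive, since $S$ contains $0$ and $1$. As $e_i$ is isolated in $\sigma(H_{W+A})$, it follows that $e_i(\lambda)\notin\sigma(H_{W+A})$ for all small $\lambda>0$. We fix such a $\lambda$.

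\smallskip\noindent
Choose disjoint compact intervals $J_i$ with centres $e_i(\lambda)$, which avoid $\sigma(H_{W+A})$ and meet $\sigma(H_U)$ only at their centres. By Lemma \ref{basic} (iii), their distance to $\sigma(H_{W^q})$ is bounded below for large $q$. The potentials $U^q=W^q+\lambda1_{S^q}$ converge pointwise to $U$, so
\[
\mu_{U^q}(J_1\cup\dots\cup J_n)>c
\]
for large $q$. This proves (ii).

\smallskip\noindent
For (i) it remains to show that, for large $q$, each $J_i$ contains at most one eigenvalue of $H_{U^q}$. A unit eigenvector $\varphi_q$ with eigenvalue $E_q\in J_i$ satisfies
\[
\varphi_q=-\lambda(H_{W^q}-E_q)^{-1}1_S\varphi_q.
\]
Along a subsequence both $E_q$ and $1_S\varphi_q$ converge. The resolvents in this formula are uniformly bounded, and so they converge strongly. Thus $\varphi_q$ converges in norm along the subsequence, and the limit is an eigenvector of $H_U$ for $e_i(\lambda)$. Two eigenvalues in $J_i$ for infinitely many $q$ would therefore give two orthonormal eigenvectors for the simple eigenvalue $e_i(\lambda)$.
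\end{proof}

\section{Absolutely continuous families}

\noindent
In this section we show that bound states can be kept alive at one phase while almost all phases stay absolutely continuous. For $V\in\CL$, the density of states and the Lyapunov exponent are
\[
N_V=\int_\Omega\mu^0_{V_\omega}\,d\omega,\qquad L_V(E)=\int\log|E-x|\,dN_V(x),
\]
where the second identity is the Thouless formula. We let $\CZ_V$ be the bounded set of real $E$ with $L_V(E)=0$, and we let $G_V(z)=\langle(H_V-z)^{-1}\delta_0,\delta_0\rangle$. We need the following parts of the Ishii--Pastur--Kotani theory, \cite{Si1, Ko, Da}.

\begin{Theorem}\label{Kotani}
Let $V\in\CL$.
\begin{itemize}
\item[(i)] For almost every $\omega$, the absolutely continuous part of $\mu_{V_\omega}$ is carried by $\CZ_V$, and $\operatorname{Re}G_{V_\omega}(E+i0)=0$ for Lebesgue almost every $E\in\CZ_V$.
\item[(ii)] If $N_V$ is absolutely continuous and $N_V(\CZ_V)=1$, then $H_{V_\omega}$ has purely absolutely continuous spectrum for almost every $\omega$.
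\end{itemize}
\end{Theorem}

\noindent
Item (ii) is the criterion which Avila and Damanik \cite{AD} applied to the almost Mathieu operator.

\subsection{The density of states of a repeated defect.}
We recall some Floquet theory from \cite{Te}. Let $W$ have period $p$, let $\Delta(E)$ be the trace of the transfer matrix over $p$ sites, and let $\Sigma=\{E:|\Delta(E)|<2\}$. On $\Sigma$ we write $\Delta=2\cos\theta$ with $0<\theta<\pi$. Then $\theta'\ne0$, the exponent $L_W$ vanishes on $\Sigma$, and $N_W$ has the density
\begin{equation}\label{floquet}
\nu_W=1_\Sigma\frac{|\Delta'|}{\pi p\sqrt{4-\Delta^2}}=1_\Sigma\frac{|\theta'|}{\pi p}.
\end{equation}
For $E\in\Sigma$ there is a solution $u$ of $H_Wu=Eu$, depending smoothly on $E$, such that $u(k+p)=e^{i\theta}u(k)$. We normalize it so that the constant
\[
w=u(k+1)\overline{u(k)}-\overline{u(k+1)}u(k)
\]
equals $\pm i$. The measure $\mu_W^k$ then has the density $\pi^{-1}|u(k)|^21_\Sigma$.

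\begin{Lemma}\label{criterion}
Let $V_n$ be periodic potentials which converge uniformly to $V$. If $(\nu_{V_n})$ converges in $L^1(\IR)$, then $H_{V_\omega}$ has purely absolutely continuous spectrum for almost every $\omega$.
\end{Lemma}

\begin{proof}
Since $N_{V_n}\to N_V$ weakly, the limit $\nu$ of $(\nu_{V_n})$ is a density for $N_V$. The logarithm is locally integrable and the supports are uniformly bounded, so $L_{V_n}\to L_V$ in $L^1_{\rm loc}(\IR)$. Along a subsequence both convergences hold almost everywhere. From $L_{V_n}\nu_{V_n}=0$ we get $L_V\nu=0$ almost everywhere, and Theorem \ref{Kotani} (ii) applies.
\end{proof}

\noindent
We write $|X|$ for Lebesgue measure. For a periodic $W$ and $a>0$ we define
\[
\Theta(W,a)=\frac4\pi\arccos\big(e^{-2\sqrt a}\big)+2\sup\{N_W(X):|X|\le\pi\sqrt a\}.
\]
This quantity increases with $a$ and tends to $0$ as $a\downarrow0$.

\begin{Proposition}\label{dos}
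Let $(W,A)$ be a defect pair with $A\neq0$, and let $\|A\|_1=\sum_k|A(k)|$. Then
\begin{itemize}
\item[(i)] $\displaystyle\limsup_{q\to\infty}\|\nu_{W^q}-\nu_W\|_{L^1}\le\Theta(W,\|A\|_1)$;
\item[(ii)] $\displaystyle\lim_{a\downarrow0}\ \limsup_{q\to\infty}\Theta(W^q,a)=0$.
\end{itemize}
\end{Proposition}

\begin{proof}
Let $E\in\Sigma$, and write the solutions for the potential $W$ as $\psi=c_1u+c_2\overline u$. The additional potential $A(k)$ at the site $k$ changes $\psi$, to the right of $k$, by the amount
\[
-\frac{A(k)}w\,\psi(k)\big(\overline{u(k)}\,u-u(k)\,\overline u\big).
\]
So it multiplies the column $(c_1,c_2)^t$ by
\[
T_k=I-\frac{A(k)}w\begin{pmatrix}|u(k)|^2&\overline{u(k)}^{\,2}\\-u(k)^2&-|u(k)|^2\end{pmatrix}.
\]
This matrix belongs to $SU(1,1)$, and $\|T_k-I\|=2|A(k)||u(k)|^2$. Let $T$ be the ordered product of the $T_k$, and write its upper left entry as $Re^{i\phi}$ with $R=|T_{11}|$. Then
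\begin{equation}\label{Rbound}
1\le R\le e^{2s},\qquad s=\sum_k|A(k)||u(k)|^2,\qquad\int_\Sigma s\,dE=\pi\|A\|_1.
\end{equation}
Both $R$ and $\phi$ may be taken to be smooth functions on $\Sigma$, and they do not depend on $q$.

\smallskip\noindent
For large $q=mp$, the transfer matrix of $W^q$ over $q$ sites is similar to $\operatorname{diag}(e^{im\theta},e^{-im\theta})T$. Its trace is $2R\cos\alpha_q$, where $\alpha_q=m\theta+\phi$. By \eqref{floquet}, at the points of $\Sigma$ where $R|\cos\alpha_q|<1$ we have
\begin{equation}\label{newdensity}
\nu_{W^q}=\frac{|R(m\theta'+\phi')\sin\alpha_q-R'\cos\alpha_q|}{\pi mp\sqrt{1-R^2\cos^2\alpha_q}}.
\end{equation}

\smallskip\noindent
Let $K\subset\Sigma$ be a finite union of compact intervals and let $0<\eta<1$. Choose a continuous $\chi:\IR\to[0,1]$ which has compact support in $(-1,1)$ and equals $1$ on $[-1+\eta,1-\eta]$. We put
\[
g_q=1_K\,\chi(R\cos\alpha_q)\,\nu_{W^q},\qquad
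\rho(E,\alpha)=\chi(R\cos\alpha)\frac{R|\sin\alpha|}{\sqrt{1-R^2\cos^2\alpha}},
\]
where $\rho=0$ whenever the first factor vanishes. Then $0\le g_q\le\nu_{W^q}$, and $\rho$ is continuous on $K\times\IR$. By \eqref{newdensity},
\[
g_q(E)-\nu_W(E)\rho(E,\alpha_q(E))\to0\quad\text{uniformly on }K.
\]
In particular the functions $g_q$ are uniformly bounded for large $q$. We will also use that, for a continuous $h$ on $K\times\IR$ which is $2\pi$-periodic in $\alpha$,
\begin{equation}\label{average}
\int_Kh(E,\alpha_q(E))\,dE\ \to\ \int_K\frac1{2\pi}\int_0^{2\pi}h(E,\alpha)\,d\alpha\,dE.
\end{equation}
For $h=f(E)e^{in\alpha}$ this is the Riemann--Lebesgue lemma in the variable $\theta$, and such functions span a uniformly dense subspace.

\smallskip\noindent
By \eqref{average} and the substitution $x=R\cos\alpha$,
\[
\int g_q\,dE\ \to\ N_W(K)\,\frac1\pi\int_{-1}^1\frac{\chi(x)}{\sqrt{1-x^2}}\,dx.
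\]
A suitable choice of $K$ and $\eta$ brings this limit as close to $1$ as we wish. For any Borel set $X$ we have
\[
N_{W^q}(X)\le|X|\sup g_q+1-\int g_q\,dE,
\]
and (ii) follows.

\smallskip\noindent
For (i) we observe that $R\ge1$ implies $\rho\ge1$ wherever $R|\cos\alpha|\le1-\eta$. So the mean of $(1-\rho)_+$ over $\alpha$ is at most $\frac2\pi\arccos((1-\eta)/R)$. Since $\nu_W$ and $\nu_{W^q}$ are probability densities,
\[
\|\nu_{W^q}-\nu_W\|_{L^1}=2\int(\nu_W-\nu_{W^q})_+\,dE\le2\int(\nu_W-g_q)_+\,dE.
\]
We apply \eqref{average} to $\nu_W(1-\rho)_+$, and then let $\eta$ decrease to $0$ and $K$ increase to $\Sigma$. This gives
\[
\limsup_{q\to\infty}\|\nu_{W^q}-\nu_W\|_{L^1}\le\frac4\pi\int_\Sigma\arccos(1/R)\,dN_W.
\]
Put $a=\|A\|_1$. By \eqref{Rbound}, we have $R\le e^{2\sqrt a}$ outside a set of Lebesgue measure at most $\pi\sqrt a$. On that set we use $\frac4\pi\arccos(1/R)\le2$, and we obtain (i).
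\end{proof}

\subsection{Embedded singular spectrum.}
Item (ii) of the proposition allows us to choose the size of the next defect without knowing $q$. This is the order of choices which Theorem \ref{persist} asks for.

\begin{Theorem}\label{AC}
Consider the potentials $V\in\CL$ for which $H_{V_\omega}$ has purely absolutely continuous spectrum for almost every $\omega$.
\begin{itemize}
\item[(i)] Those for which $H_V$ has an eigenvalue are dense in $\CL$.
\item[(ii)] Those for which $H_V$ has no eigenvalues and has a non-zero singular continuous part are dense in $\CL$.
\end{itemize}
In both cases the absolutely continuous spectrum of $H_V$ is all of $\sigma(H_V)$.
\end{Theorem}

\begin{proof}
The last statement follows from Theorem \ref{LastSimon}, because the spectrum does not depend on the phase. Let $V_0$ be a potential of period $p_0$, and let $\eps>0$. We will construct periods $p_n$, finite sets $S_n$ and amplitudes $0<\lambda_n\le2^{-n-1}\eps$, and put
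\[
A_n=\lambda_n1_{S_n},\qquad V_{n+1}=V_n+A_n^{[p_{n+1}]}.
\]
Here $S_0=\{0,1\}$. In case (i) we take $S_{n+1}=S_n$, and in case (ii) we take
\[
S_{n+1}=S_n+\{-2,-1,0,1,2\}\,p_{n+1}.
\]
In both cases we demand $p_{n+1}\ge10p_n$, $S_n\subset(-p_{n+1}/4,p_{n+1}/4)$ and
\begin{equation}\label{both}
\Theta(V_n,\|A_n\|_1)<2^{-n},\qquad\|\nu_{V_{n+1}}-\nu_{V_n}\|_{L^1}<2^{-n}.
\end{equation}

\smallskip\noindent
We choose $\lambda_0$ so small that the first inequality holds for $n=0$. By Lemma \ref{basic} (i) we can fix a number $c$ with $0<c<b_1(V_0,A_0)$. In case (i) we demand in addition that
\begin{equation}\label{casei}
b_1(V_n,A_n)>c.
\end{equation}
In case (ii) we demand instead that
\begin{equation}\label{caseii}
b_\infty(V_n,A_n)>c,\qquad\mu_{V_n+A_n}(O_j)>c\quad(0\le j\le n),
\end{equation}
where $O_j$ is a finite union of open intervals of total length at most $2^{-j}$, chosen at stage $j$. The first inequality in \eqref{caseii} provides a finite set of mass greater than $c$, so a suitable $O_n$ exists as soon as that inequality holds.

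\smallskip\noindent
Suppose that $(V_n,A_n)$ has been constructed. Let $W^q=V_n+A_n^{[q]}$, and let $S^q$ be the set which $S_{n+1}$ would be for $p_{n+1}=q$. Then $\#S^q\le5\,\#S_n$ and $1_{S^q}\to1_{S_n}$ pointwise. We claim that for every sufficiently small $\lambda>0$, and then for all sufficiently large $q$, the pair $(W^q,\lambda1_{S^q})$ meets the demands on $(V_{n+1},A_{n+1})$. Indeed, Proposition \ref{dos} (ii) gives
\[
\Theta(W^q,5\lambda\,\#S_n)<2^{-n-1},
\]
and Proposition \ref{dos} (i) gives $\|\nu_{W^q}-\nu_{V_n}\|_{L^1}<2^{-n}$. The bound on $b_1$ or $b_\infty$ comes from Theorem \ref{persist}. Finally, the sets $O_0,\dots,O_n$ are open, and $\mu_{W^q+\lambda1_{S^q}}$ tends weakly to $\mu_{V_n+A_n}$ when first $q\to\infty$ and then $\lambda\downarrow0$. So these sets retain mass greater than $c$. We can therefore choose first $\lambda_{n+1}$, then $p_{n+1}$, and then, in case (ii), $O_{n+1}$.

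\medskip\noindent
Both $V_n$ and $V_n+A_n$ converge uniformly to a potential $V\in\CL$ with $\|V-V_0\|\le\eps$. By \eqref{both} and Lemma \ref{criterion}, almost every $H_{V_\omega}$ has purely absolutely continuous spectrum. In case (i), \eqref{usc} and \eqref{casei} give $a_1(V)\ge c$, so $H_V$ has an eigenvalue.

\smallskip\noindent
In case (ii), weak convergence and \eqref{caseii} give $\mu_V(\overline{O_j})\ge c$ for all $j$. The set $\limsup_j\overline{O_j}$ is then a Lebesgue null set of $\mu_V$-measure at least $c$. It remains to exclude eigenvalues. Let $n\ge1$ and $I=[-2p_n,2p_n]$. We have
\[
V=V_n+\sum_{j\ge n}\lambda_j1_{S_j+p_{j+1}\IZ}.
\]
For $j\ge n$ and $i\ne0$, the set $S_j+ip_{j+1}$ does not meet $I$. Hence
\[
(S_j+p_{j+1}\IZ)\cap I=S_j\cap I=\dots=S_n\cap I=(S_{n-1}+p_n\IZ)\cap I.
\]
So $V$ agrees on $I$ with a sequence of period $p_n$, and Theorem \ref{Gordon} applies.
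\end{proof}

\begin{Remark}
The potential in (i) is simply $V_0+\sum_n\lambda_n1_{\{0,1\}+p_{n+1}\IZ}$. Our proof does not decide whether its operator has a singular continuous part as well.
\end{Remark}

\noindent
The exceptional phases in Theorem \ref{AC} include the dense set $\IZ$. They can not be residual, as the next proposition shows. Its proof is a continuity argument for reflectionless operators, of the kind studied in \cite{Re}.

\begin{Proposition}\label{meagre}
Let $V\in\CL$. If $H_{V_\omega}$ has purely absolutely continuous spectrum for almost every $\omega$, then this holds for a residual set of $\omega$.
\end{Proposition}

\begin{proof}
Write $G_\omega=G_{V_\omega}$, $\CZ=\CZ_V$ and $\xi_\omega(E)=\pi^{-1}\arg G_\omega(E+i0)\in[0,1]$. The Poisson integral of $\xi_\omega$ is $\pi^{-1}\arg G_\omega(z)$, so $\xi_\omega$ depends weak*-continuously on $\omega$. By Theorem \ref{Kotani} (i), $\xi_\omega=\frac12$ almost everywhere on $\CZ$ for a dense set of phases, and hence for all phases.

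\smallskip\noindent
Let $\omega_j\to\omega$. The functions $\xi_{\omega_j}-\xi_\omega$ are bounded by $1$ and supported in a fixed compact interval. Their Cauchy integrals are $F_j=\log G_{\omega_j}-\log G_\omega$. By the theorem of M.~Riesz, $(F_j)$ is bounded in the Hardy space $H^4$ of the upper half-plane. So $(F_j^2)$ is bounded in $H^2$. It tends to $0$ pointwise in the half-plane, and therefore weakly in $L^2(\IR)$. Since $F_j$ is real on the bounded set $\CZ$, we get $\int_\CZ|F_j|^2\,dE\to0$. Fatou's lemma now shows that
\[
m(\omega)=\frac1\pi\int_\CZ|G_\omega(E+i0)|\,dE
\]
is lower semicontinuous. This number is the mass which the absolutely continuous part of $\mu^0_{V_\omega}$ gives to $\CZ$. So $m\le1$, and by assumption and Theorem \ref{Kotani} (i), $m=1$ almost everywhere. Thus $\{\omega:m(\omega)=m(\omega+1)=1\}$ is a dense $G_\delta$ set, on which $\mu_{V_\omega}$ is absolutely continuous.
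\end{proof}

\section{Singular continuous families}

\noindent
We will now arrange that the bound states take up all of the spectral measure. For this the spectrum of the periodic background has to be small. Avila \cite{Av} proved that $|\sigma(H_V)|=0$ for a dense set of $V\in\CL$. The spectrum moves by at most $\|V-V'\|$ when $V$ is replaced by $V'$, so we have the following consequence.

\begin{Lemma}\label{thin}
For every $\delta>0$, the periodic potentials $W$ with $|\sigma(H_W)|<\delta$ are dense in $\CL$.
\end{Lemma}

\noindent
We combine this with the spectral averaging formula, \cite{SW}. For a bounded potential $U$, a site $k$ and a Borel set $X$ it reads
\begin{equation}\label{specav}
\int_\IR\mu^k_{U+t1_{\{k\}}}(X)\,dt=|X|.
\end{equation}

\begin{Theorem}\label{SC}
For a dense set of $V\in\CL$ the following statements hold.
\begin{itemize}
\item[(i)] $H_V$ has pure point spectrum.
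\item[(ii)] $H_{V_\omega}$ has purely singular continuous spectrum for a residual set of phases of full measure.
\end{itemize}
\end{Theorem}

\begin{proof}
Let $V_0$ have period $p_0$, let $0<\eps\le1$ and let $A_0=0$. We will construct defect pairs $(V_n,A_n)$ and numbers $r_n\in\IN$ such that $V_n$ has period $p_n$, $A_n$ is supported in $\{0,1\}$, $\|A_n\|\le2^{-n-1}\eps$ and
\begin{equation}\label{capture}
b_{r_j}(V_n,A_n)>1-2^{-j}\qquad(1\le j\le n).
\end{equation}
They will be related by $V_{n+1}=V_n+A_n^{[q_{n+1}]}+Y_{n+1}$, where $Y_{n+1}$ is periodic and
\begin{equation}\label{sizes}
p_{n+1}\ge q_{n+1}\ge2^{n+1}p_n,\qquad\|Y_{n+1}\|\le2^{-n-2}\eps\,(n+1)^{-p_n}.
\end{equation}

\smallskip\noindent
Suppose that stage $n$ is complete. By Theorem \ref{persist} (i) we can choose first $0<\lambda\le2^{-n-3}\eps$ and then $q_{n+1}\ge2^{n+1}p_n$ such that the pair
\[
W=V_n+A_n^{[q_{n+1}]},\qquad B=\lambda1_{\{0,1\}}
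\]
satisfies the $n$ inequalities \eqref{capture}. By Lemma \ref{basic} (ii) there is an $\eta$ with $0<\eta\le2^{-n-3}\eps$ such that they remain true when $W$ and $B$ are changed by at most $\eta$. Lemma \ref{thin} gives a periodic $Y_{n+1}$, of norm at most $\eta$ and as small as \eqref{sizes} requires, such that
\[
V_{n+1}=W+Y_{n+1},\qquad X=\sigma(H_{V_{n+1}}),\qquad|X|<2^{-n-1}\eta.
\]
We let $p_{n+1}\ge q_{n+1}$ be a period of $V_{n+1}$.

\smallskip\noindent
For $t=(t_0,t_1)\in[0,\eta]^2$ put $B_t=B+t_01_{\{0\}}+t_11_{\{1\}}$. We apply \eqref{specav} in the variable $t_0$ to $\mu^0$ and in the variable $t_1$ to $\mu^1$, and we get
\[
\frac1{\eta^2}\int_{[0,\eta]^2}\mu_{V_{n+1}+B_t}(X)\,dt\le\frac{|X|}\eta<2^{-n-1}.
\]
So for some $t$ the defect $A_{n+1}=B_t$ has $b_\infty(V_{n+1},A_{n+1})>1-2^{-n-1}$. The same inequality then holds with a finite $r_{n+1}$ in place of $\infty$, and stage $n+1$ is complete.

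\medskip\noindent
The potentials $V_n$ and $V_n+A_n$ converge uniformly to some $V\in\CL$ with $\|V-V_0\|\le\eps$. By \eqref{usc} and \eqref{capture} we have $a_{r_j}(V)\ge1-2^{-j}$ for all $j$, which is (i).

\smallskip\noindent
For (ii), let $I_n=[1-p_n,2p_n]$. At a given site, $(A_j^{[q_{j+1}]})_\omega$ is non-zero with probability at most $2/q_{j+1}$. The probability that this happens for some $j\ge n$ and some site in $I_n$ is thus at most
\[
\sum_{j\ge n}\frac{6p_n}{q_{j+1}}\le6\cdot2^{-n}.
\]
By the Borel--Cantelli lemma, for almost every $\omega$ and all large $n$ we have
\[
\max_{k\in I_n}|V_\omega(k)-(V_n)_\omega(k)|\le\sum_{j\ge n}\|Y_{j+1}\|\le\tfrac12n^{-p_n}.
\]
Theorem \ref{Gordon} shows that almost every phase has no eigenvalues, and we saw in Section 2 that the set of such phases is then residual. By (i) and Theorem \ref{LastSimon}, no phase has any absolutely continuous spectrum.
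\end{proof}

\section{Pure point families}

\noindent
In the remaining case eigenvectors are needed near most sites, so the local defect is replaced by a random potential. Let $\xi=(\xi(k))_{k\in\IZ}$ be independent and uniformly distributed on $[0,1]$. We use the estimate of Kunz and Souillard \cite{KS} in the version which allows a fixed background, \cite{DKS, DSS}; see also \cite{CFKS, DGo}. It states that for every bounded real sequence $U$ and every $\lambda>0$ there are $C,\gamma>0$ such that
\begin{equation}\label{KS}
\IE\sup_{t\in\IR}\big|\langle e^{-itH_{U+\lambda\xi}}\delta_j,\delta_k\rangle\big|\le Ce^{-\gamma|j-k|}\qquad(j,k\in\IZ).
\end{equation}

\smallskip\noindent
Fix $D>0$ and give $Q=[-D,D]^\IZ$ the product topology. For a given $\lambda$, the same constants work for all $U\in Q$. To see this, apply \eqref{KS} to one sequence whose translates are dense in $Q$. The supremum over $t$ is lower semicontinuous in the potential, so the estimate extends to $Q$ by Fatou's lemma. Consequently the lower semicontinuous function
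\[
M(V)=\sup_{t\in\IR}\sum_{j=0}^1\sum_{k\in\IZ}|k|\,\big|\langle e^{-itH_V}\delta_j,\delta_k\rangle\big|^2
\]
satisfies
\begin{equation}\label{moment}
\sup_{U\in Q}\IE\,M(U+\lambda\xi)<\infty\qquad\text{for each }\lambda>0.
\end{equation}
The role of Theorem \ref{persist} is now played by the following two lemmas.

\begin{Lemma}\label{continuous}
If $M(V)<\infty$, then $H_V$ has pure point spectrum. For every $C$ and $r$, the function $a_r$ is continuous on the compact set $Q_C=\{V\in Q:M(V)\le C\}$.
\end{Lemma}

\begin{proof}
Let $M(V)\le C$, and let $\psi_e$ denote unit eigenvectors for the eigenvalues $e$ of $H_V$. By Wiener's theorem, the time average of $|\langle e^{-itH_V}\delta_j,\delta_k\rangle|^2$ is $\sum_e|\psi_e(j)|^2|\psi_e(k)|^2$. Summing over $|k|\le n$ we find $\sum_e|\psi_e(j)|^2\ge1-C/n$ for $j=0,1$. So $\mu_V$ is pure point. The same averages give
\[
\sum_e\mu_V(\{e\})\sum_k|k||\psi_e(k)|^2\le C.
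\]
For $K>0$, call a unit eigenvector $\psi$ \emph{tight} if $\sum_k|k||\psi(k)|^2\le K$. The eigenvalues with tight eigenvectors have total mass at least $1-C/K$. Tight vectors lie in a fixed norm compact set, so the number of these eigenvalues is bounded in terms of $K$ alone.

\smallskip\noindent
Now let $V_n\to V$ in $Q_C$, and pass to a subsequence which realizes $\liminf_na_r(V_n)$. Along a further subsequence, the number of tight eigenvectors of $H_{V_n}$ is constant and each of them converges in norm. The limits are orthonormal eigenvectors of $H_V$, so their eigenvalues are distinct. The masses of the eigenvalues converge one by one. In particular the limiting eigenvalues carry all of $\mu_V$ except for a mass of at most $C/K$, and
\[
a_r(V)\le\liminf_na_r(V_n)+C/K.
\]
Since $K$ is arbitrary, this and \eqref{usc} prove continuity.
\end{proof}

\begin{Lemma}\label{distribution}
Let $X_n$ be random elements of $Q$ which converge in distribution to $X$. If $\sup_n\IE\,M(X_n)<\infty$, then $\IE\,a_r(X_n)\to\IE\,a_r(X)$ for every $r$.
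\end{Lemma}

\begin{proof}
Let $C_0$ be the supremum. By lower semicontinuity, $\IE\,M(X)\le C_0$ too. Extend the restriction of $a_r$ to $Q_C$ to a continuous function $h:Q\to[0,1]$. Then $\IE\,h(X_n)\to\IE\,h(X)$. By Markov's inequality, each of these expectations changes by at most $C_0/C$ when $h$ is replaced by $a_r$. We let $C\to\infty$.
\end{proof}

\begin{Theorem}\label{PP}
For a dense set of $V\in\CL$ the following statements hold.
\begin{itemize}
\item[(i)] $H_{V_\omega}$ has pure point spectrum for almost every $\omega$.
\item[(ii)] $H_{V_\omega}$ has purely singular continuous spectrum for a residual set of phases, which contains $\IZ$.
\end{itemize}
\end{Theorem}

\begin{proof}
Let $V_0$ have period $p_0$, let $\eps>0$, and put $D=\|V_0\|+\eps$ and $\lambda_0=\eps/2$. Let $\omega$ be Haar distributed, let $\xi'$ be a copy of $\xi$, and let $\omega,\xi,\xi'$ be independent. We will construct potentials $V_n$ of period $p_n$, amplitudes $0<\lambda_n\le2^{-n-1}\eps$ and numbers $r_n\in\IN$ such that, with
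\[
X_n=(V_n)_\omega+\lambda_n\xi,\qquad\Phi_n=\sum_{j=1}^n(1-a_{r_j}),
\]
we have $\IE\,\Phi_n(X_n)<1$. This holds for $n=0$, where the sum is empty. We will have $V_{n+1}=V_n+\lambda_nx_n$, where $x_n$ is periodic, takes values in $[0,1]$ and vanishes on $[-2p_n,2p_n]$. All the potentials below then lie in $Q$.

\smallskip\noindent
Suppose that stage $n$ is complete. We first choose the next amplitude. Conditioning on $\omega$ and $\xi'$ and using \eqref{moment} for $\lambda_n$, we see that $\IE\,M(X_n+\lambda\xi')$ stays bounded as $\lambda\downarrow0$. By Lemma \ref{distribution} there is a $\lambda_{n+1}\in(0,2^{-n-2}\eps]$ with
\[
\IE\,\Phi_n(X_n+\lambda_{n+1}\xi')<1.
\]

\smallskip\noindent
Next we choose the period. For $q>4p_n+1$, let $x^q$ be a random sequence of period $q$, independent of $\omega$ and $\xi'$. It is to vanish on $[-2p_n,2p_n]+q\IZ$, and its values on the other residue classes are to be independent and uniform on $[0,1]$. Put
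\[
Z^q=(V_n+\lambda_nx^q)_\omega+\lambda_{n+1}\xi'.
\]
A fixed finite interval, translated by $\omega$, meets the prescribed zeros with probability $O(1/q)$. If it does not meet them and $q$ is large, then conditionally on $\omega$ the values of $(x^q)_\omega$ on the interval are independent and uniform. Hence $Z^q\to X_n+\lambda_{n+1}\xi'$ in distribution. Conditioning on $\omega$ and $x^q$ and using \eqref{moment} for $\lambda_{n+1}$, we see that $\IE\,M(Z^q)$ is bounded in $q$. It is here that $\lambda_{n+1}$ has to be known before $q$.

\smallskip\noindent
Lemma \ref{distribution} now gives a period $p_{n+1}=q$ with $\IE\,\Phi_n(Z^q)<1$. By Fubini's theorem there is a realization $x_n$ of $x^q$ for which $\IE\,\Phi_n(X_{n+1})<1$. By \eqref{moment} and Lemma \ref{continuous}, $H_{X_{n+1}}$ almost surely has pure point spectrum, so $\IE\,a_r(X_{n+1})\to1$ as $r\to\infty$. For a sufficiently large $r_{n+1}$ we therefore have $\IE\,\Phi_{n+1}(X_{n+1})<1$, and stage $n+1$ is complete.

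\medskip\noindent
Let $V=\lim V_n$. Then $\|V-V_0\|\le\eps$, and $X_n\to V_\omega$ uniformly. Each $\Phi_j$ is lower semicontinuous by \eqref{usc}, and $0\le\Phi_j\le\Phi_n$ for $j\le n$. Fatou's lemma gives $\IE\,\Phi_j(V_\omega)\le1$ for all $j$, that is,
\[
\int_\Omega\sum_{j=1}^\infty\big(1-a_{r_j}(V_\omega)\big)\,d\omega\le1.
\]
So $a_{r_j}(V_\omega)\to1$ for almost every $\omega$, which is (i).

\smallskip\noindent
For every $n$ we have $V=V_n$ on $[-2p_n,2p_n]$, so $H_V$ has no eigenvalues by Theorem \ref{Gordon}. The phases without eigenvalues therefore form a residual set which contains $\IZ$. By (i) and Theorem \ref{LastSimon}, no phase has any absolutely continuous spectrum, and (ii) follows.
\end{proof}

\end{document}
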